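\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Optimal Schauder Estimates]{Optimal Schauder estimates for parabolic
integro-differential equations in generalized H\"older spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R09, 35B65, 60G51, 60J35}
\keywords{Generalized smoothness, non-local Kolmogorov equations, L\'evy
processes, gradient estimates, entropy}

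\begin{abstract}
The best possible gain of H\"older regularity is determined for
integro-differential Kolmogorov equations when only the size of the real part of
the symbol is known. The lower bound $c|\xi|^{\alpha}$ alone improves the modulus
of continuity by the factor $r^{\alpha}|\log r|^{1-\alpha/2}$, and in general by
no more. The estimate is derived from the entropy growth of the L\'evy process.
The extremal operators are built from sparse random sets of jumps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a probability space $(\Omega,\mathcal F,\PP)$, consider a L\'evy process $Z$ in
$\R^d$ with drift $b$, L\'evy measure $\nu$ and no Gaussian part. Its generator is
\[
Lg(x)=b\cdot\nabla g(x)+\int\big[g(x+y)-g(x)-1_{|y|\le1}\,y\cdot\nabla g(x)\big]\nu(dy).
\]
The symbol $\psi$ is given by $\E e^{i\xi\cdot Z_t}=e^{t\psi(\xi)}$, and we put
\[
q(\xi)=-\Re\psi(\xi)=\int(1-\cos\xi\cdot y)\,\nu(dy).
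\]
We allow $b$ and $\nu$, and with them $L,\psi,q$, to be Borel functions of time with
\begin{equation}\label{K}
K:=\sup_{t\le T}\Big(|b_t|+\int(1\wedge|y|^2)\,\nu_t(dy)\Big)<\infty .
\end{equation}
For $\lambda\ge0$ we study the Cauchy problem
\begin{equation}\label{eq}
\partial_tu=L_tu-\lambda u+f\ \text{ in }H_T=[0,T]\times\R^d,\qquad u(0,\cdot)=0.
\end{equation}

Mikulevi\v cius and Xu \cite[Theorem 1.1]{MX1} proved that $u$ is smoother than $f$
by a factor $w$ if $\nu$ satisfies four conditions, called \textbf{A(w,l)}, which tie
it to a scaling function $w$ from above and from below. The analogous estimate in
$L^2$ requires only $q(\xi)\ge c/w(1/|\xi|)$ for large $|\xi|$, and this bound is
necessary in H\"older spaces too. It is natural to ask whether it is sufficient
there. We show that in general it is not, and we find the exact regularity that it
does imply, either alone or together with an upper bound on $q$.

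\begin{definition}
A \emph{gauge} is a nondecreasing function $w:(0,1]\to(0,1]$ such that $w(0+)=0$,
$w(1)=1$ and $w(r)/r^2$ is nonincreasing. A gauge $v$ is a \emph{scaling gauge} if
there are $C_v,\sigma>0$ such that
\begin{equation}\label{scal}
v(\varepsilon r)\le C_v\,\varepsilon^{\sigma}v(r),\qquad \varepsilon,r\in(0,1].
\end{equation}
\end{definition}

Let $w$ be any gauge and let $v\le w$ be a scaling gauge. Our assumption is the following.

\medskip
\noindent\textbf{B(w,v).} There are $c_0,C_0>0$ and $\xi_0\ge1$ such that
\[
\frac{c_0}{w(1/|\xi|)}\le q_t(\xi)\le\frac{C_0}{v(1/|\xi|)},
\qquad |\xi|\ge\xi_0,\quad t\in[0,T].
\]

\noindent For $v(r)=r^2$ the upper bound follows from \eqref{K}, so that only the
lower bound is being assumed. Define
\begin{equation}\label{wstar}
\ell(r)=1+\log\frac{w(r)}{v(r)},\qquad
w_*(r)=\min\Big\{1,\ \ell(r)\,w\Big(\frac{r}{\sqrt{\ell(r)}}\Big)\Big\}.
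\end{equation}
Regularity is measured by the Besov norms
$|f|_\omega=\sup_j|f*\varphi_j|_0/\omega(2^{-j})$. The weights $\omega$, the spaces
$\tilde C^\omega$ and the notion of solution are described in Section 2.2. The norm
$|\cdot|_{\beta,\infty}$ of \cite{MX1} corresponds to $\omega=w^\beta$.

\begin{theorem}\label{main}
Assume \textbf{B(w,v)}. Let $\lambda\ge0$ and let $\omega$ be a weight. For every
$f\in\tilde C^\omega(H_T)$, problem \eqref{eq} has exactly one solution
$u\in\tilde C^\omega(H_T)$, and
\begin{align}
|u|_{\omega}&\le(\lambda^{-1}\wedge T)\,|f|_\omega,\label{e1}\\
|u|_{\omega w_*}&\le C|f|_\omega.\label{e2}
\end{align}
If $|\psi_t|$ also obeys the upper bound in \textbf{B(w,v)}, then for $\kappa\in[0,1]$
and $0\le\tau<t\le T$,
\begin{equation}\label{e3}
|u(t,\cdot)-u(\tau,\cdot)|_{\omega w_*v^{\kappa-1}}\le C(t-\tau)^{1-\kappa}|f|_\omega .
\end{equation}
The constant $C$ depends only on $d,T,K,w,v,c_0,C_0,\xi_0$.
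\end{theorem}

If $v=w$, then $w_*=w$, and \eqref{e1}--\eqref{e3} with $\omega=w^\beta$ are the three
estimates of \cite[Theorem 1.1]{MX1}. Our second theorem says that \eqref{e2} cannot be
improved for any pair $(w,v)$, even along a sequence of scales. Since
$q(\xi)=o(|\xi|^2)$ for every L\'evy measure, the class \textbf{B(w,v)} is empty unless
$w(r)/r^2\to\infty$ as $r\to0$.

\begin{theorem}\label{sharp}
Let $w$ be a gauge with $\lim_{r\to0}w(r)/r^2=\infty$, and let $v\le w$ be a scaling
gauge. Let $\gamma$ be a positive function with
\[
\liminf_{j\to\infty}\ \gamma(2^{-j})/w_*(2^{-j})=0 .
\]
Then there is a symmetric, time-independent L\'evy measure satisfying \textbf{B(w,v)}
for which the following holds, with $b=0$. For every weight $\omega$ there is a
time-independent $f\in\tilde C^\omega$ such that $|u|_{\omega\gamma}=\infty$ for all
$T>0$ and $\lambda\ge0$.
\end{theorem}

For example, suppose we know only that $q_t(\xi)\ge c_0|\xi|^\alpha$ for large $|\xi|$.
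If $f$ is $\beta$-H\"older in $x$ and $\alpha+\beta<1$, then
\[
|u(t,x+h)-u(t,x)|\le C|h|^{\alpha+\beta}\big(\log(e/|h|)\big)^{1-\alpha/2},
\qquad 0<|h|\le1,
\]
and no better modulus is valid for all such operators. For the semigroup
$P_tg(x)=\E g(x+Z_t)$ the result reads as follows.

\begin{corollary}\label{grad}
Let $\alpha\in(0,2)$, and let $Z$ be a L\'evy process as above with
$q(\xi)\ge c_0|\xi|^\alpha$ for large $|\xi|$. Then
\[
\sup\big\{|\nabla P_tg|_0:\ g\in C_b(\R^d),\ |g|_0\le1\big\}
\le C\,t^{-\frac1\alpha}\big(\log(e/t)\big)^{\frac1\alpha-\frac12},\qquad 0<t\le1.
\]
For some symmetric process in this class the reverse inequality, with a positive
constant, holds along a sequence $t\to0$.
\end{corollary}

There are two natural situations in which no loss occurs.

\begin{theorem}\label{noloss}
Let $w$ be a gauge, $\omega$ a weight and $\lambda\ge0$.

\noindent{\rm(a)} Suppose that for some $c_0,r_0>0$,
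\begin{equation}\label{mom}
\int_{|y|\le r}|\theta\cdot y|^2\,\nu_t(dy)\ge\frac{c_0r^2}{w(r)},
\qquad r\le r_0,\quad|\theta|=1,\quad t\in[0,T].
\end{equation}
Then $|u|_{\omega w}\le C|f|_\omega$ for all $f\in\tilde C^\omega(H_T)$.

\noindent{\rm(b)} Let $w$ be a scaling gauge and let $L$ be time-independent. The estimates
\[
|Lg|_\omega\le C|g|_{\omega w}\quad(g\in C_b^\infty(\R^d)),\qquad
|u|_{\omega w}\le C|f|_\omega\quad(f\in\tilde C^\omega(H_T))
\]
both hold if and only if, for some $c_0,C_0>0$ and all large $|\xi|$,
\begin{equation}\label{two}
\frac{c_0}{w(1/|\xi|)}\le q(\xi)\le|\psi(\xi)|\le\frac{C_0}{w(1/|\xi|)}.
\end{equation}
\end{theorem}

In \cite{MX2}, Mikulevi\v cius and Xu replaced \textbf{A(w,l)} by \eqref{mom} together
with O-regular variation of $w(r)=1/\nu(|y|>r)$, restrictions on the indices of $w$,
and an integrability condition at infinity. Space-dependent operators were treated in
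generalized H\"older spaces by Bae and Kassmann \cite{BK} and by Xu \cite{Xu}, and
stable operators with a supercritical drift by Li and Zhao \cite{LZ}. Dong and Ryu
\cite{DR} developed an $L^p$ theory for very singular, time-measurable L\'evy measures
of a fixed order.

The work closest to ours uses conditions on the symbol. Schilling, Sztonyk and Wang
\cite{SSW} proved gradient estimates for $P_t$ when $q$ is comparable, from both sides,
to a sufficiently regular radial function. K\"uhn \cite{Ku} showed that
$|\nabla P_tg|_0\le Ct^{-1/\alpha}|g|_0$ implies elliptic Schauder estimates of order
$\alpha$, and applied this to symbols with $q(\xi)\asymp|\xi|^\alpha$. The case $v=w$
of Theorem \ref{main} is therefore close to known results. The main new results are the
estimate for $v\not\asymp w$ and its optimality. In particular, Corollary \ref{grad}
shows that K\"uhn's hypothesis does not follow from $q(\xi)\ge c_0|\xi|^\alpha$.

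Several of our tools are borrowed. Lemma \ref{poinc} is the reverse Poincar\'e
inequality of the Bakry--\'Emery calculus \cite{BGL}. Entropy increments are a
standard means of controlling random walks and their harmonic functions; see
\cite{BDKY,Sa}. Our lower bound for the entropy is Esseen's concentration argument
\cite{Es}. The step which combines these tools, and which produces the square root in
\eqref{wstar}, is Lemma \ref{phase}. The examples rest on the theorem of Alon and
Roichman \cite{AR} that logarithmically many random generators give a spectral gap; we
prove the simple version that we need.

Section 2 contains notation, examples and first consequences of the assumptions. In
Section 3 we estimate the action of an infinitely divisible law on one dyadic block.
Theorems \ref{main} and \ref{noloss} are deduced in Section 4. Theorem \ref{sharp} and
Corollary \ref{grad} are proved in Section 5. Two classical inequalities are recalled
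in Section 6.

\section{Notation, Spaces and Operators}

\subsection{Basic Notation}
We write $|f|_0$ for the supremum of $|f|$ over its domain,
$\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $\Delta_af(x)=f(x+a)-f(x)$. Convolutions
act in the space variable. Functions may be complex-valued. The letters $c,C$ denote
positive constants which may change from line to line, and $A\asymp B$ means
$cA\le B\le CA$. For a L\'evy measure $\rho$ we put
$q^\rho(\xi)=\int(1-\cos\xi\cdot y)\rho(dy)$. We use the inequalities
\[
1-\cos z\le2(1\wedge z^2),\qquad 1-\cos z\ge z^2/3\quad(|z|\le1),
\]
and the following consequence of $|\sin nz|\le n|\sin z|$:
\begin{equation}\label{sub}
q^\rho(n\xi)\le n^2q^\rho(\xi),\qquad n=1,2,\dots
\end{equation}

\subsection{Spaces of Generalized Smoothness}
Fix a smooth radial function $\phi\ge0$, supported in $\{1/2\le|\xi|\le2\}$, with
$\sum_{j\in\Z}\phi(2^{-j}\xi)=1$ for $\xi\ne0$. Then $\phi=1$ on the unit sphere. Define
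$\varphi_j$ by $\hat\varphi_j=\phi(2^{-j}\cdot)$ for $j\ge1$ and
$\hat\varphi_0=1-\sum_{j\ge1}\hat\varphi_j$, and write $f_j=f*\varphi_j$. Let $\cA_r$ be
the space of bounded continuous functions whose Fourier transform is supported in
$\{1/(2r)\le|\xi|\le2/r\}$. Thus $g_j\in\cA_{2^{-j}}$ for bounded $g$ and $j\ge1$.

For a positive function $\omega$ on $(0,1]$ and a bounded function $f$ on $\R^d$ or
$H_T$, set
\[
|f|_\omega=\sup_{j\ge0}\ |f_j|_0/\omega(2^{-j}).
\]
We call $\omega$ a \emph{weight} if $\omega(2^{-j-1})\asymp\omega(2^{-j})$ and
$\sum_j\omega(2^{-j})<\infty$. The space $\tilde C^\omega$ consists of the bounded Borel
functions, continuous in $x$, with $|f|_\omega<\infty$. If $w$ is a scaling gauge and
$\beta>0$, then $w^\beta$ is a weight. It gives the space
$\tilde C^\beta_{\infty,\infty}$ of \cite{MX1}, where a different base of the
decomposition leads to an equivalent norm.

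We call $u\in\tilde C^\omega(H_T)$ a \emph{solution} of \eqref{eq} if
\begin{equation}\label{block}
u_j(t,x)=\int_0^t\big(L_\tau u_j-\lambda u_j+f_j\big)(\tau,x)\,d\tau,
\qquad (t,x)\in H_T,\quad j\ge0 .
\end{equation}
When $w$ is a scaling gauge and \eqref{two} holds uniformly in $t$, the series
$L_tu=\sum_jL_tu_j$ converges uniformly, by \eqref{e2} and Lemma \ref{upper} below. The
integrated equation then holds pointwise for $u$ itself, as in \cite{MX1}.

\subsection{Assumptions and Examples}
Theorem \ref{main} applies to every operator with $\inf_tq_t(\xi)\to\infty$ as
$|\xi|\to\infty$. Indeed, let $1/w_0(r)=1\vee\inf\{q_t(\xi):t\le T,\ |\xi|\ge1/r\}$.
By \eqref{sub}, the function $\inf_{0<\varepsilon\le1}\varepsilon^{-2}w_0(\varepsilon r)$
lies between $w_0(r)/4$ and $w_0(r)$. After normalization it is a gauge $w$, and
\textbf{B(w,v)} holds with $v(r)=r^2$.

Condition \textbf{A(w,l)} implies \eqref{two}, by the symbol estimates recalled in the
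appendix of \cite{MX1}. Its parts (i) and (iii) give
$1/w(r)\asymp\int(1\wedge|y/r|^2)\nu(dy)$, so its scaling function is comparable on
$(0,1]$ to a scaling gauge. Hence Theorem \ref{main} contains \cite[Theorem 1.1]{MX1}.
Part (i) of \textbf{A(w,l)} by itself implies \eqref{mom}.

Here are some values of $w_*$, up to constants and for small $r$. In the table,
$0<\alpha<\alpha'\le2$ and $p>0$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
w(r)&v(r)&w_*(r)\\ \hline
r^\alpha&r^{\alpha'}&r^\alpha|\log r|^{1-\alpha/2}\\
r^\alpha&r^\alpha|\log r|^{-p}&r^\alpha(\log|\log r|)^{1-\alpha/2}\\
|\log r|^{-p}&r^2&1\wedge|\log r|^{1-p}\\
r^2|\log r|^{p}&r^2&r^2|\log r|^{p}
\end{array}
\]
For $w(r)=r^\alpha$ we have $w_*\asymp w$ if and only if $v\asymp w$. The third row shows
that the bound $q(\xi)\ge c\log|\xi|$ does not guarantee any gain at all.

\subsection{First Consequences of the Assumptions}
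If $w$ is a gauge and $s\le r\le1$, then $(s/r)^2\le w(s)/w(r)\le1$. Therefore
\begin{equation}\label{ell}
r^2\le v(r)\le w(r)\le w_*(r),\qquad |\ell(s)-\ell(r)|\le2\log(r/s).
\end{equation}

\begin{lemma}\label{upper}
The upper bound in \textbf{B(w,v)} implies
\begin{equation}\label{tail}
\int(1\wedge|y/r|^2)\,\nu_t(dy)\le C_1/v(r),\qquad 0<r\le1 .
\end{equation}
If $|\psi_t|$ obeys the same upper bound, then $|L_tg_j|_0\le C|g_j|_0/v(2^{-j})$ for all
bounded $g$ and all $j\ge0$.
\end{lemma}

\begin{proof}
By \eqref{K}, $\psi_t$ is uniformly bounded on $\{|\xi|\le\xi_0\}$. Hence $q_t\le C/v(r)$
on the ball $\{|\xi|\le1/r\}$. The mean of $1-\cos\xi\cdot y$ over this ball is at least
$c(1\wedge|y/r|^2)$, and \eqref{tail} follows.

For the second claim let $r=2^{-j}$ and write, with a suitable vector $b'$,
\[
L_tF=b'\cdot\nabla F+\int\big[\Delta_yF-1_{|y|\le r}\,y\cdot\nabla F\big]\nu_t(dy).
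\]
By \eqref{tail} the integral is bounded by $C(|F|_0+r^2|D^2F|_0)/v(r)$. Taking
$F=e^{i\xi\cdot x}$ with $|\xi|=1/r$, we obtain $|b'|\le Cr/v(r)$. Now take $F=g_j$ and
apply Lemma \ref{bern}.
\end{proof}

\begin{lemma}\label{trunc}
Assume \textbf{B(w,v)}. For every sufficiently small $s$ there is $R\ge s$ such that
$\log(R/s)\le C\ell(s)$ and
\[
\int_{|y|\le R}(1-\cos\xi\cdot y)\,\nu_t(dy)\ge\frac{c_0}{2w(s)},
\qquad|\xi|\ge1/s,\quad t\in[0,T].
\]
\end{lemma}

\begin{proof}
Let $A=1\vee(4C_1C_v/c_0)$ and $R=s\,(Aw(s)/v(s))^{1/\sigma}$. It suffices to check that
$\nu_t(|y|>R)\le c_0/(4w(s))$. If $R\le1$, then \eqref{scal} gives $v(R)\ge Aw(s)/C_v$,
and we use \eqref{tail}. If $R>1$, then $\nu_t(|y|>R)\le K$, which is enough for small
$s$ because $w(0+)=0$.
\end{proof}

\section{Decay of Dyadic Blocks}

All constants in this section depend only on $d$, unless stated otherwise. Our aim is
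the following estimate, in which no upper bound is imposed on the L\'evy measure.

\begin{proposition}\label{decay}
Let $X$ be an infinitely divisible random vector with L\'evy measure $\rho$. Let
$0<s\le r\wedge R$ and $m>0$, and suppose that
\[
\int_{|y|\le R}(1-\cos\xi\cdot y)\,\rho(dy)\ge m\qquad\text{for all }|\xi|\ge1/s .
\]
Then for all $f\in\cA_r$,
\[
|\E f(\cdot+X)|_0\le2\exp\Big(-\frac{c\,m}{(r/s)^2+\log(R/s)}\Big)|f|_0 .
\]
\end{proposition}

In the next three lemmas $R\ge1$, the L\'evy measure $\rho$ is supported in
$\{|y|\le R\}$, and $X_t$ is the centered L\'evy process with generator
$\cL f=\int(\Delta_yf-y\cdot\nabla f)\rho(dy)$. Set $Q_tf(x)=\E f(x+X_t)$ and
\[
\Gamma(f)(x)=\int|\Delta_yf(x)|^2\rho(dy),\qquad \cE(f)=\int\Gamma(f)(x)\,dx .
\]
Let $\zeta(x)=c\exp(-\sqrt{1+|x|^2})$, normalized to be a probability density, and let
\[
p_t(x)=\E\,\zeta(x-X_t).
\]
This is the density of $X_t+G$, where $G$ is independent of the process and has density
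$\zeta$.

\begin{lemma}\label{poinc}
For real $f\in C_b^\infty(\R^d)$ and $t>0$ we have $t\,\Gamma(Q_tf)\le|f|_0^2$.
\end{lemma}

\begin{proof}
For real $F$ we have $\Gamma(F)=\cL(F^2)-2F\cL F$. Also $\Gamma(Q_\tau F)\le Q_\tau\Gamma(F)$
by Jensen's inequality. Differentiating $Q_\tau[(Q_{t-\tau}f)^2]$ in $\tau$ therefore gives
\[
Q_t(f^2)-(Q_tf)^2=\int_0^tQ_\tau\Gamma(Q_{t-\tau}f)\,d\tau\ge t\,\Gamma(Q_tf).\qedhere
\]
\end{proof}

\begin{lemma}\label{entropy}
There is $t_0\in[1/4,1/2]$ such that $\cE(\sqrt{p_{t_0}})\le C(1+\log R)$.
\end{lemma}

\begin{proof}
The bounds $|D^k\zeta|\le C_k\zeta$ and $\zeta(x+y)\le e^{|y|}\zeta(x)$ are inherited by
$p_t$. Since $\partial_tp_t=\cL^*p_t$, we get $|\partial_tp_t|\le C(\rho)p_t$. Hence
$e^{-C(\rho)}\zeta\le p_t\le e^{C(\rho)}\zeta$ for $t\le1$, and the derivatives of
$\log p_t$ are bounded. These qualitative facts justify the following computation for the
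entropy $H(t)=-\int p_t\log p_t\,dx$. Since $\int\cL^*p_t\,dx=\int\cL p_t\,dx=0$,
\[
H'(t)=\int(\cL p_t-p_t\cL\log p_t)\,dx=\iint p_t(x)\,(z-1-\log z)\,\rho(dy)\,dx,
\]
where $z=p_t(x+y)/p_t(x)$. As $z-1-\log z\ge(\sqrt z-1)^2$, we obtain
\begin{equation}\label{Hprime}
H'(t)\ge\cE(\sqrt{p_t}).
\end{equation}

Let $B=R^2I+\int yy^{\top}\rho(dy)$. The covariance matrix of $p_{1/2}$ is at most $CB$.
By Lemma \ref{maxent},
\begin{equation}\label{Hup}
H(1/2)\le\tfrac12\log\det B+C .
\end{equation}

For a lower bound, take a Schwartz function $\eta\ge0$ with $\hat\eta$ supported in the
unit ball and $\int e^{-|y|}\eta(y)dy=1$. Then $\chi=\zeta*\eta\ge\zeta$, and so
$\zeta(x)\le\zeta(x/R)\le\chi(x/R)$. For $|\xi|\le1/R$ we have
\[
q^\rho(\xi)\ge\frac13\int|\xi\cdot y|^2\rho(dy)\ge\frac13(\xi\cdot B\xi-1).
\]
By Fourier inversion,
\[
p_{1/4}(x)\le\E\,\chi\Big(\frac{x-X_{1/4}}R\Big)
\le CR^d\int_{|\xi|\le1/R}e^{-q^\rho(\xi)/4}\,d\xi\le CR^d(\det B)^{-1/2}.
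\]
Thus $H(1/4)\ge-\log|p_{1/4}|_0\ge\frac12\log\det B-d\log R-C$. Together with \eqref{Hup}
this gives $H(1/2)-H(1/4)\le d\log R+C$. The lemma follows from \eqref{Hprime} and the
mean value theorem.
\end{proof}

We now apply the lower bound on the symbol, which is an $L^2$ statement, to
$\sqrt{p_{t_0}}$ multiplied by a rapidly oscillating phase built from $f$.

\begin{lemma}\label{phase}
Suppose that $q^\rho(\xi)\ge m>0$ for $|\xi|\ge1$. Let $f\in C_b^\infty(\R^d)$ be real with
$|f|_0\le1$. Then for all $|a|\le1$ and $k>0$,
\[
|\Delta_a(\zeta*Q_1f)|_0\le\frac2k+C\,\frac{k^2+1+\log R}{m}\,|\Delta_af|_0 .
\]
\end{lemma}

\begin{proof}
Using \eqref{sub} with $n=\lceil1/|\xi|\rceil$ we find $q^\rho(\xi)\ge\frac m4(1\wedge|\xi|^2)$
for all $\xi$. Hence $|e^{ia\cdot\xi}-1|^2\le16q^\rho(\xi)/m$. Since
$\cE(F)=(2\pi)^{-d}\int2q^\rho|\hat F|^2d\xi$, Plancherel's theorem gives
\begin{equation}\label{gap}
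\int|\Delta_aF|^2dx\le\frac8m\,\cE(F),\qquad F\in L^2(\R^d).
\end{equation}

With $t_0$ from Lemma \ref{entropy}, put $h=\sqrt{p_{t_0}}$ and $U=Q_{1-t_0}f$. By Lemma
\ref{poinc}, $\Gamma(U)\le2$. For $z\in[0,k]$ let $F=he^{izU}$. Then
\begin{equation}\label{leib}
\Delta_yF(x)=e^{izU(x+y)}\Delta_yh(x)+F(x)\big(e^{iz\Delta_yU(x)}-1\big).
\end{equation}
It follows that
\[
\cE(F)\le2\cE(h)+2z^2\int h^2\,\Gamma(U)\,dx\le2\cE(h)+4k^2 .
\]
Use \eqref{leib} once more, now with $y=a$, and apply \eqref{gap} to $F$ and to $h$:
\[
\int p_{t_0}\big|e^{iz\Delta_aU}-1\big|^2dx\le\frac{16}m\big(\cE(F)+\cE(h)\big)
\le C\,\frac{k^2+1+\log R}m=:\delta .
\]
The mean of $|e^{iz\vartheta}-1|^2$ over $z\in[0,k]$ equals
$2-2\sin(k\vartheta)/(k\vartheta)$, which is at least $1$ if $|\vartheta|\ge2/k$. Averaging
in $z$, we conclude that
\[
\int_{\{|\Delta_aU|\ge2/k\}}p_{t_0}\,dx\le\delta .
\]
Finally, $|\Delta_aU|_0\le|\Delta_af|_0$ and $\zeta$ is even, so
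\[
|\Delta_a(\zeta*Q_1f)(0)|=\Big|\int p_{t_0}\,\Delta_aU\,dx\Big|\le\frac2k+\delta|\Delta_af|_0 .
\]
Translating $f$ gives the same bound at every point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Averaging over an independent summand of $X$ does not increase the supremum norm. We may
therefore assume that $\rho$ is supported in $\{|y|\le R\}$ and that $X=X_1$. Considering
$\Re(e^{i\vartheta}f)\in\cA_r$, we may also assume that $f$ is real and $|f|_0=1$.

First let $s=1$. The function $F=Q_1f$ belongs to $\cA_r$, and $|F|_0\le1$. For a unit
vector $a$, Taylor's formula and Lemma \ref{bern} give
\[
|a\cdot\nabla F-\Delta_a(\zeta*F)|_0\le C|D^2F|_0\le Cr^{-2},\qquad|\Delta_af|_0\le Cr^{-1}.
\]
By Lemmas \ref{bern} and \ref{phase}, there is $C_2\ge1$ such that for all $k>0$
\[
|F|_0\le Cr|\nabla F|_0\le C_2\Big(\frac1r+\frac rk+\frac{k^2+1+\log R}m\Big).
\]
Take $k=6C_2r$. Then $|F|_0\le1/2$, provided that $r\ge6C_2$ and $m\ge C_3(r^2+\log R)$
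with $C_3$ large enough.

For general $s$, put $D=(r/s)^2+\log(R/s)$. After a dilation, we have shown that $Q_1$ has
norm at most $1/2$ on $\cA_r$ whenever $r/s\ge6C_2$ and $m\ge C_3D$. The first condition
can be arranged by replacing $s$ with $s/(6C_2)$. This preserves the hypothesis and
multiplies $D$ by at most a constant. Now let $n=\lfloor m/(C_3D)\rfloor$. If $n\ge1$, the
result applied to $\rho/n$ shows that $Q_{1/n}$ has norm at most $1/2$ on $\cA_r$. Hence
$|Q_1f|_0\le2^{-n}$, and this is also true for $n=0$.
\end{proof}

\section{Solution Estimates}

\subsection{Existence and Uniqueness}
Only \eqref{K} is used here. For $\tau\le t$ let $\pi_{\tau,t}$ be the law with
characteristic function $\exp\int_\tau^t\psi_{t'}\,dt'$. It is infinitely divisible, with
L\'evy measure $\int_\tau^t\nu_{t'}\,dt'$, and it is weakly continuous in $(\tau,t)$. Write
$P_{\tau,t}g(x)=\int g(x+y)\pi_{\tau,t}(dy)$.

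\begin{lemma}\label{exist}
For $f\in\tilde C^\omega(H_T)$, the unique solution of \eqref{eq} is
\begin{equation}\label{duh}
u(t,\cdot)=\int_0^te^{-\lambda(t-\tau)}P_{\tau,t}f(\tau,\cdot)\,d\tau ,
\end{equation}
and it satisfies \eqref{e1}.
\end{lemma}

\begin{proof}
The function \eqref{duh} is bounded, Borel and continuous in $x$. The same formula
expresses $u_j$ through $f_j$, so $|u_j|_0\le(\lambda^{-1}\wedge T)|f_j|_0$. This is
\eqref{e1}.

By \eqref{K}, the functions $L_t\varphi_j$ are bounded in $L^1\cap L^\infty$, uniformly in
$t$. Comparing Fourier transforms, we see that
\[
P_{\tau,t}\varphi_j=\varphi_j+\int_\tau^tP_{\tau,t'}L_{t'}\varphi_j\,dt'.
\]
Convolve this identity with $f(\tau,\cdot)$. It shows that
$e^{-\lambda(t-\tau)}P_{\tau,t}f_j(\tau,\cdot)$ is absolutely continuous in $t$ and is
annihilated by $\partial_t-L_t+\lambda$. Fubini's theorem now gives \eqref{block}.

If $u$ is a solution with $f=0$, then $|L_tu_j(t,\cdot)|_0\le C4^j|u_j(t,\cdot)|_0$ by
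\eqref{K} and Lemma \ref{bern}. Gronwall's inequality gives $u_j=0$ for all $j$, so $u=0$.
\end{proof}

\subsection{Estimates in Generalized H\"older Norms}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that for all bounded $g$, all $j\ge0$ and $0\le\tau\le t\le T$,
\begin{equation}\label{blockdecay}
|P_{\tau,t}g_j|_0\le C\exp\Big(-\frac{c\,(t-\tau)}{w_*(2^{-j})}\Big)|g_j|_0 .
\end{equation}
Since $P_{\tau,t}$ is a contraction, this is trivial for $j$ in a bounded range, and also
when $w_*(2^{-j})=1$. For the remaining $j$ put $r=2^{-j}$ and $s=r/\sqrt{\ell(r)}$, so
that $w_*(r)=\ell(r)w(s)$. By \eqref{ell}, $\ell(s)\le2\ell(r)$. With $R$ from Lemma
\ref{trunc} we therefore have
\[
(r/s)^2+\log(R/s)\le C\ell(r).
\]
Proposition \ref{decay}, applied to $\pi_{\tau,t}$ with $m=c_0(t-\tau)/(2w(s))$, proves
\eqref{blockdecay}.

From \eqref{duh} and \eqref{blockdecay} we get $|u_j|_0\le Cw_*(2^{-j})|f_j|_0$, which is
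\eqref{e2}.

Assume now the upper bound for $|\psi_t|$, and let $r=2^{-j}$. By Lemma \ref{upper},
$|L_tu_j|_0\le Cw_*(r)v(r)^{-1}|f_j|_0$. Also $\lambda|u_j|_0\le|f_j|_0$ and $w_*\ge v$.
Hence \eqref{block} and the bound for $|u_j|_0$ give
\[
|u_j(t,\cdot)-u_j(\tau,\cdot)|_0\le Cw_*(r)\Big(1\wedge\frac{t-\tau}{v(r)}\Big)|f_j|_0
\le Cw_*(r)\Big(\frac{t-\tau}{v(r)}\Big)^{1-\kappa}|f_j|_0 .
\]
This is \eqref{e3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noloss}]
(a) If $r=2^{-j}\le r_0$ and $|\xi|\ge1/r$, then
\[
\int_{|y|\le r}(1-\cos\xi\cdot y)\,\nu_t(dy)
\ge\frac13\int_{|y|\le1/|\xi|}|\xi\cdot y|^2\nu_t(dy)\ge\frac{c_0}{3w(r)} .
\]
Proposition \ref{decay} with $s=R=r$ gives \eqref{blockdecay} with $w$ in place of $w_*$.
We conclude by \eqref{duh}.

(b) Condition \eqref{two} is sufficient by Lemma \ref{upper} and Theorem \ref{main} with
$v=w$. For the converse let $g(x)=e^{i\xi\cdot x}$ with $|\xi|\ge1$. Only blocks with
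$2^j\asymp|\xi|$ are nonzero, so $|g|_{\omega w}\asymp|g|_\omega/w(1/|\xi|)$. As
$Lg=\psi(\xi)g$, the first estimate yields the upper bound in \eqref{two}. Next take
$f(t,x)=e^{it\Im\psi(\xi)}g(x)$. By \eqref{duh},
$u=f\int_0^te^{-(\lambda+q(\xi))\tau}d\tau$, and the second estimate yields
\[
\frac12\Big(T\wedge\frac1{\lambda+q(\xi)}\Big)\le\int_0^Te^{-(\lambda+q(\xi))\tau}d\tau
\le Cw(1/|\xi|).
\]
Since $w(0+)=0$, the lower bound in \eqref{two} follows for large $|\xi|$.
\end{proof}

\section{Proof of Theorem \ref{sharp}: Operators with Sparse Jumps}

In this section $w$ and $v$ are as in Theorem \ref{sharp}. We construct a process which
leaves certain dyadic blocks undamped until a time of order $w_*$.

\begin{proposition}\label{example}
Let $\cJ$ be an infinite set of positive integers. There are a symmetric L\'evy measure
satisfying \textbf{B(w,v)}, a number $\varepsilon\in(0,1)$, an infinite set
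$\cJ'\subset\cJ$ and real continuous functions $g^{(j)}$ with $|g^{(j)}|_0\le1$ such that
\[
P_t(g^{(j)}*\varphi_j)(0)\ge\tfrac12,\qquad
0\le t\le\varepsilon w_*(2^{-j}),\quad j\in\cJ'.
\]
\end{proposition}

A set is called \emph{$h$-separated} if its distinct points are at distance at least $h$.

\begin{lemma}\label{test}
There is $\delta\in(0,1/2)$, depending only on $\phi$, with the following property. Let
$j\ge1$ and $r=2^{-j}$. Let $\Lambda\subset\R$ be nonempty and $(r/\delta)$-separated, and
put $g(x)=\cos(\dist(x_1,\Lambda)/r)$. Then $\E(g*\varphi_j)(X)\ge1/2$ for every random
vector $X$ whose first coordinate $X^1$ satisfies
\begin{equation}\label{near}
\PP\big(\dist(X^1,\Lambda)>\delta r\big)\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $|x_1-z|\le\delta r$ with $z\in\Lambda$. Then $g(x-y)=\cos((x_1-y_1-z)/r)$
for $|y|\le r/(4\delta)$. Since $\hat\varphi_j=1$ on the sphere of radius $1/r$,
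\[
g*\varphi_j(x)\ge\cos\delta-2\int_{|y|>1/(4\delta)}|\check\phi(y)|\,dy ,
\]
where $\check\phi$ is the inverse Fourier transform of $\phi$. The right side tends to $1$
as $\delta\to0$. At all other points, $g*\varphi_j\ge-\int|\check\phi|\,dy$. The claim
follows for small $\delta$.
\end{proof}

\begin{lemma}\label{random}
There is $\eta>0$ such that for every sufficiently large integer $N$ one can find $n\ge1$
and dyadic rationals $y_1,\dots,y_n\in(0,1)$ with the following properties.

\noindent{\rm(i)} $\frac1n\sum_{i=1}^n(1-\cos\xi y_i)\ge\frac1{128}(1\wedge\xi^2)$ for
$|\xi|\le N$.

\noindent{\rm(ii)} The set
$\Lambda_N=\Z+\{\sum_ik_iy_i:\ k\in\Z^n,\ \sum_i|k_i|\le\eta\log N\}$ is
$N^{-1/2}$-separated.
\end{lemma}

\begin{proof}
Let $n=\lceil64\log N\rceil$ and let the $y_i$ be independent and uniform on $(0,1)$. For
$\xi\ge2$ we have $\E\cos\xi y_i=(\sin\xi)/\xi\le1/2$. By Hoeffding's inequality, with
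probability at least $1-8Ne^{-n/32}\ge1-8/N$,
\begin{equation}\label{net}
\frac1n\sum_i\cos\xi y_i<\frac34\qquad\text{for all }\xi\in\tfrac18\Z\cap[2,N].
\end{equation}

Let $S$ be the set of nonzero $k\in\Z^n$ with $\sum|k_i|\le2\eta\log N$. For every
$\vartheta\in(0,1)$,
\[
\#S\le\vartheta^{-2\eta\log N}\sum_{k\in\Z^n}\vartheta^{\sum|k_i|}
=\vartheta^{-2\eta\log N}\Big(\frac{1+\vartheta}{1-\vartheta}\Big)^n .
\]
Choose first $\vartheta$ and then $\eta$, independently of $N$, so that each of the two
factors is at most $N^{1/8}$. For $k\ne0$ the sum $\sum k_iy_i$ is uniform modulo $1$. So,
with probability at least $1-2N^{-1/4}$,
\begin{equation}\label{sep}
\dist\Big(\sum_ik_iy_i,\Z\Big)>N^{-1/2}\qquad\text{for all }k\in S.
\end{equation}

For large $N$, conditions \eqref{net} and \eqref{sep} thus define a nonempty open subset of
$(0,1)^n$. Pick a point of it with dyadic rational coordinates. Then (ii) follows from
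\eqref{sep}. The average in (i) is an even $1$-Lipschitz function of $\xi$, so by
\eqref{net} it is at least $1/8$ for $2\le|\xi|\le N$. For $0<|\xi|<2$ apply \eqref{sub}
with the integer $\lceil2/|\xi|\rceil\le4/|\xi|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
We construct a symmetric L\'evy measure $\mu$ on $\R$ satisfying \textbf{B(w,v)}, and let
$Z$ have independent symmetric coordinates with L\'evy measure $\mu$. Then
$q(\xi)=\sum_{i=1}^dq^\mu(\xi_i)$ satisfies \textbf{B(w,v)} as well, as one sees by
considering the largest coordinate of $\xi$. By Lemma \ref{test}, it remains to find for each
$j\in\cJ'$ a $(2^{-j}/\delta)$-separated set $\Lambda$ such that $Z^1_t$ satisfies
\eqref{near} for all $t\le\varepsilon w_*(2^{-j})$.

\medskip\noindent\textbf{Part 1: A lacunary measure.}
Let $\mathbf e_y$ be the measure with mass $1/2$ at each of the points $\pm y$. The numbers
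$V_i=4^{-i}/w(2^{-i})$, $i\ge0$, are nonincreasing and tend to $0$. Put
\[
a_i=4^i(V_i-V_{i+1}),\qquad\mu_0=\sum_{i\ge0}a_i\,\mathbf e_{2^{-i}} .
\]
Then $0\le a_i\le1/w(2^{-i})$ and
\begin{equation}\label{tele}
\sum_{i\ge l}4^{l-i}a_i=4^lV_l=1/w(2^{-l}),\qquad l\ge0.
\end{equation}
Let $|\xi|\ge1$, and let $l$ be determined by $2^{l-1}<|\xi|\le2^l$. Then
$w(2^{-l})\asymp w(1/|\xi|)$ and $v(2^{-l})\asymp v(1/|\xi|)$. We have
\begin{equation}\label{atom}
a_i(1-\cos2^{-i}\xi)\ge\tfrac1{12}\,4^{l-i}a_i,\qquad i\ge l,
\end{equation}
and, by \eqref{scal},
\[
q^{\mu_0}(\xi)\le\sum_{i<l}\frac2{v(2^{-i})}+\frac2{w(2^{-l})}\le\frac C{v(2^{-l})}.
\]
Hence $\mu_0$ satisfies \textbf{B(w,v)}.

Suppose that $\ell(2^{-j})\le\ell_0$ for some $\ell_0$ and infinitely many $j\in\cJ$. Then
$\mu=\mu_0$ works. Indeed, fix an integer $p$ with $2^p\ge1/\delta$. For such $j\ge p$, let
$r=2^{-j}$ and $\Lambda=2^{p}r\Z$. The jumps of size at least $2^pr$ belong to $\Lambda$.
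For $t\le\varepsilon w_*(r)\le\varepsilon\ell_0w(r)$, the other jumps contribute a centered
variable of variance at most $tV_{j-p}\le\varepsilon\ell_04^pr^2$. Chebyshev's inequality
gives \eqref{near} if $\varepsilon$ is small.

From now on we may assume that $\ell(2^{-j})\to\infty$ along $\cJ$.

\medskip\noindent\textbf{Part 2: Sparse pieces.}
For large $j\in\cJ$ put $r=2^{-j}$ and $\ell=\ell(r)$. Choose integer powers $s$ and $N$ of
$2$ such that
\[
\frac r{2\sqrt\ell}<s\le\frac r{\sqrt\ell},\qquad\tfrac12e^{\ell/4}<N\le e^{\ell/4}.
\]
Let $R=Ns$ and $M=1/w(s)$, and write $R=2^{-I}$, $s=2^{-J}$. By \eqref{ell} we have
$e^\ell\le e/r^2$, so $R\to0$ along $\cJ$. Moreover, by \eqref{ell} again,
\begin{equation}\label{small}
MR^2\le Mv(R)\le N^2\frac{v(s)}{w(s)}=N^2e^{1-\ell(s)}\le4\ell\,e^{1-\ell/2}\longrightarrow0 .
\end{equation}
We also record that, for large $j\in\cJ$,
\begin{equation}\label{params}
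w_*(r)\le4\ell/M,\qquad\log N\ge\ell/8,\qquad s\sqrt N\ge r/\delta .
\end{equation}
With the points $y_i$ of Lemma \ref{random}, define
$\rho=\frac Mn\sum_{i=1}^n\mathbf e_{Ry_i}$. Then
\begin{equation}\label{piece}
\begin{aligned}
q^\rho(\xi)&\le2M(1\wedge R^2\xi^2)&&\text{for all }\xi,\\
q^\rho(\xi)&\ge\tfrac1{128}M(1\wedge R^2\xi^2)&&\text{for }|\xi|\le2^J.
\end{aligned}
\end{equation}

Select $j_1<j_2<\cdots$ in $\cJ$, and mark the objects attached to $j_k$ with the index $k$.
By \eqref{small}, and since the atoms of each $\rho_k$ are dyadic rationals, this can be done
so that $M_kv(R_k)\le2^{-k}$ for all $k$ and, whenever $k<k'$,
\begin{equation}\label{select}
J_k<I_{k'},\qquad\operatorname{supp}\rho_k\subset R_{k'}\Z,\qquad
M_{k'}R_{k'}^2\le2^{-k'}V_{J_k}.
\end{equation}
Let $\cJ'=\{j_1,j_2,\dots\}$. We replace the atoms of $\mu_0$ with $I_k\le i<J_k$ by $\rho_k$:
\[
\mu=\sum_{i\notin\bigcup_k[I_k,J_k)}a_i\,\mathbf e_{2^{-i}}+\sum_{k\ge1}\rho_k .
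\]
This is a L\'evy measure, because $\sum_kM_kR_k^2\le1$.

\medskip\noindent\textbf{Part 3: The symbol.}
Let $|\xi|\ge1$ and $2^{l-1}<|\xi|\le2^l$. Since $v$ is a gauge,
$1\wedge R_k^2\xi^2\le v(R_k)/v(1/|\xi|)$. By \eqref{piece},
\[
q^\mu(\xi)\le q^{\mu_0}(\xi)+\sum_k\frac{2M_kv(R_k)}{v(1/|\xi|)}\le\frac C{v(1/|\xi|)} .
\]
For the lower bound we go through the terms of \eqref{tele}. Those that belong to retained
atoms are controlled by \eqref{atom}. If $J_k>l$, put $l'=l\vee I_k\le J_k$. The terms
removed at stage $k$ add up to
\[
\sum_{l'\le i<J_k}4^{l-i}a_i\le\frac{4^{l-l'}}{w(2^{-l'})}
\le M_k(1\wedge4^lR_k^2)\le Cq^{\rho_k}(\xi),
\]
by \eqref{piece}. If $J_k\le l$, no term of \eqref{tele} is removed at stage $k$. Summing, we
get $1/w(2^{-l})\le Cq^\mu(\xi)$. Thus $\mu$ satisfies \textbf{B(w,v)}.

\medskip\noindent\textbf{Part 4: The position of the process.}
Fix $k$, drop it from the notation for $r,s,\ell,N,R,M$, and let $t\le\varepsilon w_*(r)$.
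By \eqref{params}, $tM\le4\varepsilon\ell$, and the set $\Lambda=R\Lambda_N$ is
$(r/\delta)$-separated. Split $Z^1_t=X+Y+W$ into three symmetric variables as follows.

The variable $X$ collects the jumps from the retained atoms with $i<I_k$ and from the
measures $\rho_{k'}$ with $k'<k$. There are finitely many of them, and $X\in R\Z$ by
\eqref{select}.

The variable $Y$ collects the jumps from $\rho_k$. Their expected number is
$tM\le32\varepsilon\log N$. If there are at most $\eta\log N$ of them, then $X+Y\in\Lambda$.
By Markov's inequality this fails with probability at most $32\varepsilon/\eta$.

The variable $W$ comes from the retained atoms with $i\ge J_k$ and from the measures
$\rho_{k'}$ with $k'>k$. By \eqref{tele} and \eqref{select},
\[
\E W^2\le2tV_{J_k}=2tMs^2\le8\varepsilon\ell s^2\le8\varepsilon r^2 .
\]

Consequently
$\PP(\dist(Z_t^1,\Lambda)>\delta r)\le32\varepsilon/\eta+8\varepsilon/\delta^2$. This is at
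most $\delta$ for a small $\varepsilon$ which does not depend on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Apply Proposition \ref{example} to a set $\cJ$ along which
$\gamma(2^{-j})/w_*(2^{-j})\to0$. We may assume that $\cJ'$ is $3$-separated. Put
\[
f=\sum_{j\in\cJ'}\omega(2^{-j})\;g^{(j)}*(\varphi_{j-1}+\varphi_j+\varphi_{j+1}).
\]
Since $\omega$ is a weight, the series converges uniformly and $f\in\tilde C^\omega$. For
$j\in\cJ'$ we have $f_j=\omega(2^{-j})\,g^{(j)}*\varphi_j$. Let
$t_j=(\varepsilon\wedge T)w_*(2^{-j})\le T$. By \eqref{duh},
\[
u_j(t_j,0)=\int_0^{t_j}e^{-\lambda\tau}P_\tau f_j(0)\,d\tau
\ge\tfrac12e^{-\lambda T}(\varepsilon\wedge T)\,\omega(2^{-j})\,w_*(2^{-j}).
\]
Hence $|u|_{\omega\gamma}=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{grad}]
Take $w(r)=r^\alpha$, $v(r)=r^2$ and $T=1$. Then
$w_*(2^{-j})\asymp2^{-j\alpha}(1+j)^{1-\alpha/2}$. Therefore $t\asymp w_*(2^{-j})$, with
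$t\le1$, implies
\begin{equation}\label{invert}
2^j\asymp t^{-\frac1\alpha}\big(\log(e/t)\big)^{\frac1\alpha-\frac12}.
\end{equation}
Given $t\le1$, choose such a $j$. For $i\ge j$ we have
$w_*(2^{-i})\le C2^{-(i-j)\alpha/2}t$. If $|g|_0\le1$, then \eqref{blockdecay} and Lemma
\ref{bern} give
\[
|\nabla P_tg|_0\le C\sum_{i\ge0}2^i\exp\big(-ct/w_*(2^{-i})\big)\le C2^j .
\]
For the process of Proposition \ref{example}, with $j\in\cJ'$ and
$t=\varepsilon w_*(2^{-j})$, Lemma \ref{bern} gives
\[
\tfrac12\le|(P_tg^{(j)})*\varphi_j|_0\le C2^{-j}|\nabla P_tg^{(j)}|_0 .
\]
Both assertions now follow from \eqref{invert}.
\end{proof}

\section{Appendix}

For reference we state Bernstein's inequalities and the maximum entropy property of the
Gaussian law.

\begin{lemma}[{\cite[Lemma 2.1]{BCD}}]\label{bern}
Let $F$ be bounded and continuous, with $\hat F$ supported in $\{|\xi|\le2/r\}$. Then
$|D^kF|_0\le C(d,k)\,r^{-k}|F|_0$ for all $k\ge1$. If $F\in\cA_r$, then also
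$|F|_0\le C(d)\,r\,|\nabla F|_0$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 8.6.5]{CT}}]\label{maxent}
If $p$ is a probability density on $\R^d$ with mean zero and covariance matrix $\Sigma$, then
$-\int p\log p\,dx\le\frac12\log\big((2\pi e)^d\det\Sigma\big)$.
\end{lemma}

\end{document}
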